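\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Galois groups of fewnomials over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which groups occur as Galois groups of polynomials with few terms and coefficients in $\C(t)$? Can the coefficients be chosen so as to make such a polynomial solvable by radicals? We show that if the degree $n$ is large compared to the number of terms, then the only primitive groups that occur are $A_n$ and $S_n$. If the exponents are coprime and satisfy no short linear relation, we show that every nonisotrivial polynomial has an irreducible factor of nearly full degree with alternating or symmetric Galois group. The degrees of the coefficients are unrestricted, and $\C(t)$ may be replaced by any function field of bounded genus.
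\end{abstract}

\maketitle

\section{Introduction}

Let $K=\C(T)$ be the function field of a smooth projective curve $T$ of genus $g$, and let
\begin{equation}\label{eq:f}
f(x)=\sum_{j=0}^k a_jx^{n_j},\qquad a_j\in K^*,\quad 0=n_0<n_1<\dots<n_k=n,\quad k\ge 2.
\end{equation}
For coprime exponents and general coefficients, the Galois group of $f$ is $S_n$. Special coefficients may give a smaller group. For example, one can force $f$ to have a root in $K$ by solving a linear equation in the $a_j$. If $n$ is large compared to $k$ and $g$, how small can the Galois group be made?

For trinomials this is a problem in one parameter, and it is settled by genus computations. Schinzel \cite{Sch} determined the reducible trinomials over function fields. Monderer and Neftin \cite{MN}, building on \cite{NZ}, classified the low genus subcovers of $S_n$-coverings of the line, and it follows that for coprime exponents, a nonconstant parameter and large $n$, the group contains $A_{n-2}$. See \cite{KN} for further results in one parameter.

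For $k\geq 3$ the problem asks for all curves of genus $g$ on certain varieties of dimension $k-1$. The earlier results known to us all restrict the coefficients. They treat: 1) polynomials with indeterminate coefficients \cite{Co}; 2) polynomials in $x$ and $t$ that are generic for their support \cite{EL}; and 3) the factorization of $f$ when the coefficients are fixed and the exponents vary \cite{AS}. The last result rests on the toric Bertini theorem \cite{Za2,FMZ}, whose exceptional set depends on the degree in $t$. Our main result determines the primitive groups for arbitrary coefficients and exponents.

\begin{thm}\label{thm:prim}
For every $k\ge2$ there is a constant $N_k$ with the following property. If the polynomial \eqref{eq:f} is irreducible with primitive Galois group, and $n>N_k(g+1)^{k^2}$, then its Galois group is $A_n$ or $S_n$.
\end{thm}

The statement fails in positive characteristic, where trinomials realize the groups $\mathrm{PGL}_d(q)$ \cite{Ab}.

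\subsubsection*{Reducible and imprimitive polynomials}
Call $f$ \emph{isotrivial} if $f(x)=\alpha f_0(\beta x)$ with $f_0\in\C[x]$ and $\alpha,\beta\in\overline K^*$. Apart from isotriviality, small groups arise from linear relations among the exponents, as in $(x^a-t)(x^b-t-1)$. Set
\[
\lambda=\min\Bigl\{\max_j|b_j| : 0\ne b\in\Z^k,\ \sum_{j=1}^k b_jn_j=0\Bigr\},\qquad
\eps=\frac1\lambda+\frac{g+1}{n^{1/k^2}}.
\]
When $\lambda$ is large, neither irreducibility nor primitivity has to be assumed.

\begin{thm}\label{thm:gen}
For every $k\geq 2$ there is a constant $C_k$ with the following property. Suppose that $\gcd(n_1,\dots,n_k)=1$ and $C_k\eps<1/2$. If the polynomial \eqref{eq:f} is not isotrivial, then it has an irreducible factor of degree $m\ge(1-C_k\eps)n$ whose Galois group is $A_m$ or $S_m$. In particular, $f$ is not solvable by radicals.
\end{thm}

For fixed $k$ and $g$, this applies to all but $O(X^{k-1})$ of the coprime exponent vectors with $n\le X$. The term $1/\lambda$ is optimal up to a constant, see Example \ref{ex:sharp}. The theorem does not list the remaining small factors, as Schinzel does for trinomials, and we leave that problem open.

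\subsubsection*{Resolvent varieties}
Fix coprime exponents. The separable complex polynomials with exactly these exponents, up to $f(x)\mapsto\alpha f(\beta x)$, form an open subset $U$ of a torus of dimension $k-1$. Ordering the roots gives an $S_n$-covering $\tilde U\to U$, and $\tilde U/G$ parametrizes the polynomials with Galois group contained in $G\le S_n$.

\begin{cor}\label{cor:res}
Suppose $C_k\eps<1/2$, and that no group $A_m$ with $m>n/2$ is a quotient of a subgroup of $G$. Then $\tilde U/G$ contains no curve of geometric genus at most $g$.
\end{cor}

\subsubsection*{Method}
We compare $f$ with a twist $\sum w^{M_j}a_jx^{n_j}$, where $w$ is generic. The main ingredient is that the Euler characteristic of the curve $f=0$ changes little under the specialization $w\mapsto1$, unless the coefficients have the same valuations at many places. In the latter case the Galois groups of $f$ and of its twist have equally many orbits on $6$-tuples. As in \cite{MN}, the specialized group is then recognized from its orbit counts and the classification of multiply transitive groups. We also use the Liebeck--Saxl bound on minimal degrees \cite{LS}. Both of these results rely on the classification of finite simple groups.

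The expression of an Euler characteristic as the degree of a logarithmic gradient map is well known \cite{CHKS,Huh}, and its drop in families was related to discriminants in \cite{Es}. The Wronskian argument in \S\ref{sec:nu} follows Brownawell and Masser \cite{BM}. The use of their theorem on a curve $R(x)=R(y)$ in Appendix \ref{sec:app} follows Zannier \cite{Za1}.

\section{Notation and preliminaries}

The constants implied by $\ll$ and $O(\cdot)$ depend only on $k$. We assume throughout that $\gcd(n_1,\dots,n_k)=1$. This is automatic in Theorem \ref{thm:prim}, since a common divisor $d>1$ gives blocks of size $d<n$. Write $u_j=a_jx^{n_j}$, and $f_c=\sum c_ju_j$ for $c\in(\C^*)^{k+1}$.

\subsection{The exponent lattice}\label{sec:lattice}
For $M\in\Z^{k+1}$ set $w^M=(w^{M_j})_j$ and
\[
\overline M_j=M_j-M_0-(M_k-M_0)n_j/n,\qquad \|M\|=\max_j|\overline M_j|.
\]
The vectors $(\overline M_1,\dots,\overline M_{k-1})$ form the lattice $\Lambda=\Z^{k-1}+\Z(n_1,\dots,n_{k-1})/n$, of covolume $1/n$. By Minkowski's theorem, the least nonzero value $\mu$ of $\|M\|$ satisfies $\mu\le n^{-1/(k-1)}$.

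The dual lattice consists of the $b\in\Z^{k-1}$ with $n\mid\sum b_jn_j$. Such a $b$ extends to a relation with $|b_k|\le\sum_{j<k}|b_j|$, so $\sum_{j<k}|b_j|\ge\lambda$ unless $b=0$. By Mahler's transference theorem \cite[Chapter VIII]{Cas}, $\Lambda$ contains $k-1$ independent vectors of norm $\ll1/\lambda$. In particular, $\mu\ll1/\lambda$.

\subsection{Heights}
For each place $v$ of $K$, choose a local parameter $t$ and a $K$-embedding of $\overline K$ into the field of Puiseux series in $t$. This extends $v$ to $\overline K$, with $v(t)=1$. The height $h(y_0:\dots:y_r)$ is the average of $-\sum_v\min_i v(y_i)$ over the conjugates of the point, and $h(y)=h(1:y)$.

Set $v(a)=(v(a_j))_j$, and
\[
S=\{v:\|v(a)\|\ne0\},\qquad H=\sum_v\|v(a)\|.
\]
Choose integers $l_j$ with $\sum l_jn_j=1$. If $S$ is empty, then $f=a_0f_0(\beta x)$ with $f_0\in\C[x]$ and $\beta=\prod(a_j/a_0)^{l_j}$, so $f$ is isotrivial and splits over $K$. We therefore assume $S\ne\emptyset$. Since $\sum_v v(a)=0$, we have $|S|\ge2$.

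For divisors $P,Q\in K[x]$ of $f$, let $V(P,Q)=\sum h(\xi/\eta)$, where $\xi$ and $\eta$ run over the roots of $P$ and $Q$ with multiplicity. Set
\[
V=V(f,f)=\frac12\sum_v\sum_{\xi,\eta}|v(\xi)-v(\eta)|.
\]
The quantities $S$, $H$ and $V$ are the same for all $f_c$. By Gauss's lemma, $\min_jv(u_j(\xi))=v(a_k)+\sum_\eta\min(v(\xi),v(\eta))$, where $\eta$ runs over the roots of $f$. Hence, for every $c$,
\begin{equation}\label{eq:vol}
\sum_{f_c(\xi)=0}h\bigl(u_0(\xi):\dots:u_k(\xi)\bigr)=V.
\end{equation}

The contribution of $v$ to $V$ is twice the area between the Newton polygon and the chord joining its endpoints. By convexity it is at least $-n\overline{v(a)}_j$ for each $j$. As $\sum_v\overline{v(a)}_j=0$, this gives $n\sum_v|\overline{v(a)}_j|\le2V$, and so
\begin{equation}\label{eq:HV}
0<nH\le 2kV.
\end{equation}
Finally, let $\xi,\eta$ be roots of an irreducible factor $F$ of degree $m$. Averaging $h(\xi/\eta)\le h(\xi/\zeta)+h(\zeta/\eta)$ over the roots $\zeta$ of $F$ gives
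\begin{equation}\label{eq:diam}
h(\xi/\eta)\le 2V(F,F)/m^2.
\end{equation}

\subsection{Collisions and ramification}
Let $v\notin S$. Since the exponents are coprime, the slope of the Newton polygon is an integer. When working at $v$, we rescale $f$ and $x$ by powers of $t$ so that all $a_j$, and hence all roots, are units. Let $\sigma_v$ generate the inertia group.

For a divisor $P$ of $f$, let $n(P)$ be the number of its distinct roots. Let $\nu_v(P)$ be $n(P)$ minus the number of distinct roots of its reduction. Let $\rho_v(P)$ be $n(P)$ minus the number of cycles of $\sigma_v$ on its roots. Then $\rho_v(P)\le\nu_v(P)$, and $\sigma_v$ moves at most $2\rho_v(P)$ roots of $P$. For a finite set $\Sigma\supseteq S$, put
\[
\nu_\Sigma=\sum_{v\notin\Sigma}\nu_v,\qquad \rho_\Sigma=\sum_{v\notin\Sigma}\rho_v,\qquad \chi_\Sigma=2g-2+|\Sigma|.
\]
We omit the subscript when $\Sigma=S$.

A nonzero root of a polynomial with $k+1$ terms has multiplicity at most $k$, by the Vandermonde determinant. Hence the cycles of $\sigma_v$ have length at most $k$. Two roots in a cycle of length $l$ satisfy $v(\xi/\eta-1)\ge1/l$.

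For coprime monic $P,Q$, the number of common roots of their reductions is at most $v(\mathrm{Res}(P,Q))$. Applying this to the irreducible factors over $\C((t))$ of a monic squarefree $P$ gives $2\nu_v(P)-\rho_v(P)\le v(\mathrm{disc}\,P)$. Moreover, since $h(y-1)=h(y)$, every Galois stable set $\Gamma$ of pairs of distinct roots satisfies
\begin{equation}\label{eq:liou}
\sum_{v\notin S}\sum_{(\xi,\eta)\in\Gamma}v(\xi/\eta-1)\le\sum_{(\xi,\eta)\in\Gamma}h(\xi/\eta).
\end{equation}
Thus, for $PQ\mid f$,
\begin{equation}\label{eq:nuV}
\rho(P)\le\nu(P)\le2\nu(P)-\rho(P)\le V(P,P),\qquad \nu(PQ)\le\nu(P)+\nu(Q)+V(P,Q).
\end{equation}
Here the general case follows from the squarefree one, as $\nu$ and $\rho$ depend only on the radical, and $\nu$ and $V(\cdot,\cdot)$ are monotone under divisibility.

\subsection{Generic twists}\label{sec:twist}
Let $\kappa\subset\C$ be a countable algebraically closed field over which $T$ and $f$ are defined, and let $K_0=\kappa(T)$. Call a place \emph{fixed} if it is defined over $\kappa$, and \emph{moving} otherwise. The places in $S$ are fixed. For $M$ with $\|M\|\ne0$ and $w\in\C\setminus\kappa$, we call $f^*=f_{w^M}$ a \emph{generic twist}.

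Suppose $P\in K_0[w^{\pm1}][x]$ has a leading coefficient that is a monomial in $w$, and that $P|_{w=1}$ is separable. Then
\begin{equation}\label{eq:spec}
\Gal(P|_{w=1},K)\le\Gal(P,K)
\end{equation}
as permutation groups. Indeed, $w\mapsto1$ extends to a place of $\overline{\kappa(w)}(T)$ with residue field $K_0$, and Galois groups are unchanged by extending an algebraically closed field of constants.

Choose a derivation $D$ of $\C$ with $D\kappa=0$ and $Dw=w$, and extend it to $\overline K$ by $DK_0=0$. It preserves every local ring of $T$, so it acts on Puiseux series by $D\sum b_it^i=\sum(Db_i)t^i+\sum ib_it^{i-1}Dt$, with $Dt\in\C[[t]]$. At a fixed place we may take $Dt=0$. Hence
\begin{equation}\label{eq:D}
v(Dy)\ge v(y)\ \text{ for fixed }v,\qquad v(Dy)\ge v(y)-1\ \text{ for moving }v.
\end{equation}

\subsection{Permutation groups}
A $6$-transitive group is alternating or symmetric \cite{Cam}. We also need \cite[Theorem 2]{LS}: if a primitive group $G$ of degree $r$ has a nontrivial element moving fewer than $r/3$ points, then $A_u^\ell\le G\le S_u\wr S_\ell$ with $u\ge5$, acting on $\ell$-tuples of $s$-subsets of a $u$-set, where $s\le u/2$.

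\begin{lem}\label{lem:cameron}
Let $G$ be a primitive group of degree $r$ not containing $A_r$. There is a $G$-stable set $\Gamma$ of at most $9r^{3/2}$ pairs of distinct points with the following property. If $\sigma\in G$ moves fewer than $r/12$ points, then $(B,\sigma B)\in\Gamma$ for at least two thirds of the points $B$ that it moves.
\end{lem}

\begin{proof}
We may assume that $G$ is as above, with $(\ell,s)\ne(1,1)$. View a point as a set of $s\ell$ out of $u\ell$ letters. Let $\Gamma$ consist of the pairs that differ by exchanging one letter. Its valency is $\ell s(u-s)$. For $\ell\ge2$ this is at most $\ell\binom us\le2\sqrt r$. For $\ell=1$ we have $\sqrt r\ge(u/s)^{s/2}\ge2^{s/2-1}u/s$, so it is at most $s^22^{1-s/2}\sqrt r\le9\sqrt r$.

An element outside $S_u^\ell$ fixes at most $r/5$ points. So let $1\neq\sigma\in S_u^\ell$. For a random point $B$, let $Z$ count the letters of $B$ moved by $\sigma$, and let $Z'\le Z$ count those sent outside $B$. Put $y=\mathbb EZ$. Then $\mathbb EZ(Z-1)\le y^2$ and $\mathbb EZ'\ge y/2$. By Cauchy--Schwarz, $B$ is moved with probability at least $y/(4+4y)$, so $y<1/2$. Thus $\Pr(Z=1)\ge y-y^2\ge y/2$, while $\Pr(Z\ge2)\le y^2/2\le y/4$. If $Z=1$, then $(B,\sigma B)\in\Gamma$.
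\end{proof}

For a block system $\B$ on the roots of an irreducible factor, let $\rho_v(\B)$ be $|\B|$ minus the number of cycles of $\sigma_v$ on $\B$, and let $\rho(\B)=\sum_{v\notin S}\rho_v(\B)$.

\begin{lem}\label{lem:inertia}
Let $F$ be an irreducible factor of $f$ of degree $m$. Let $\B$ be a system of $r\geq 2$ blocks of size $e\ge1$ on its roots, on which the Galois group acts as a primitive group not containing $A_r$. Then
\[
\sum\rho_v(\B)\le\frac{27k\,V(F,F)}{e\sqrt r},
\]
where the sum is over the $v\notin S$ for which $\sigma_v$ moves fewer than $m/12$ roots of $F$.
\end{lem}

\begin{proof}
Take $\Gamma$ from Lemma \ref{lem:cameron}. For each such $v$, at least $\frac23\rho_v(\B)$ blocks $B$ satisfy $(B,\sigma_vB)\in\Gamma$. Each of them gives $e$ pairs $(\xi,\sigma_v\xi)$ with $v(\xi/\sigma_v\xi-1)\ge1/k$. Now apply \eqref{eq:liou} and \eqref{eq:diam} to the at most $9r^{3/2}e^2$ pairs of roots lying over $\Gamma$.
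\end{proof}

\section{The degree of a rational map under twisting}

In this section, $Y$ is a smooth projective variety of dimension $q\in\{1,2\}$ over an algebraically closed field $E$ of characteristic $0$, and $\N$ is a nef line bundle on $Y$. A rational map $Y\dashrightarrow\PP^q$ that is not dominant has degree $0$.

\begin{prop}\label{prop:degree}
For $c\in(E^*)^{k+1}$, let $s_0(c)\ne0,s_1(c),\dots,s_q(c)$ be sections of $\N$ given by linear forms in the $c_j$ and $c_j^{-1}$. Let $\delta(c)$ be the degree of $(s_0(c):\dots:s_q(c))$. Suppose that $\delta$ is invariant under $c_j\mapsto\alpha\beta^{n_j}c_j$ for $\alpha,\beta\in E^*$. Then:
\begin{enumerate}
\item $\delta(w^Mc)-\delta(c)\le6\|M\|\,\N^q$ for all $c$, all $M\in\Z^{k+1}$ and all $w\in E^*$;
\item $\delta(c')-\delta(c)\ll\N^q/\lambda$ for all $c,c'$.
\end{enumerate}
\end{prop}

The case $q=1$ bounds the number of common roots of two fewnomials.

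\begin{cor}\label{cor:gcd}
Let $P=\sum p_jx^{n_j}$ with all $p_j\in E^*$. Let $Q$ be either a polynomial $\sum q_jx^{n_j}$ that is not a scalar multiple of $P$, or $x^nP(b/x)$ with $b\in E^*$. Then $\deg\gcd(P,Q)\ll n/\lambda$.
\end{cor}

\begin{proof}
Take $Y=\PP^1$, $\N=\mathcal O(n)$ and $y_j=c_jx^{n_j}$. Let $s_0=\sum p_jy_j$, and let $s_1$ be $\sum q_jy_j$ or $x^n\sum p_jb^{n_j}/y_j$, respectively. In both cases the two sums cut out a subset of codimension at least $2$ in the $y$-torus. In the second case this is because the hyperplane $\sum p_jy_j=0$ has points with exactly one zero coordinate. So for general $c$ the sections have no common zero, and $\delta(c)=n$. On the other hand, $\delta(1)=n-\deg\gcd(P,Q)$.
\end{proof}

The proposition rests on a bound for the total drop of the degree in a one-parameter family.

\begin{lem}\label{lem:jump}
Let $s_0(z),\dots,s_q(z)\in H^0(Y,\N)[z]$ have degree at most $d$, and let $\delta(z)$ be the degree of $\phi_z=(s_0(z):\dots:s_q(z))$. There is an integer $\delta^*$ such that for every finite set $W\subset E$ on which $s_0(z)\ne0$, the numbers $\delta^*-\delta(z)$, $z\in W$, are nonnegative and have sum at most $(q+1)d\,\N^q$.
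\end{lem}

\begin{proof}
View the $s_i$ as sections of the nef bundle $\N'=\N\boxtimes\mathcal O(d)$ on $Y\times\PP^1$. For general $\theta\in E^q$, let $Z$ be the closure of the locus where $s_0\ne0$ and $s_i=\theta_is_0$ for $1\le i\le q$. It is a reduced curve, possibly empty. Let $\delta^*$ be its degree over $\PP^1$. One obtains $Z$ by intersecting the $q$ divisors in turn, discarding at each step the components contained in $s_0=0$. Hence $Z\cdot\N'\le(\N')^{q+1}=(q+1)d\,\N^q$.

Let $z_0\in W$. Off $s_0=0$, the fiber of $Z$ over $z_0$ is a general fiber of $\phi_{z_0}$, and so consists of $\delta(z_0)$ reduced points. Therefore $\delta^*-\delta(z_0)=\sum_p\mathrm{ord}_p(z-z_0)$, summed over the points $p$ of the normalization of $Z$ at which $z=z_0$ and $s_0=0$. It suffices to show that $\mathrm{ord}_p(z-z_0)\le\mathrm{ord}_p(s_0)$ at these points.

If this fails, then each $s_i(z)-s_i(z_0)$ vanishes at $p$ to higher order than $s_0(z)$. So along the branch at $p$, the section $s_0(z_0)$ is not identically zero and tends to $0$, while $s_i(z_0)/s_0(z_0)$ tends to $\theta_i$. Thus $\theta$ is the image of a point of the closed graph of $\phi_{z_0}$ lying over the divisor $s_0(z_0)=0$. These points form a set of dimension less than $q$, contrary to the generality of $\theta$.
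\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
Apply Lemma \ref{lem:jump} to the polynomials $z^{n\|M\|}s_i(z^{n\overline M}c)$, which have degree at most $2n\|M\|$. By invariance, the map at $z\neq 0$ has degree $\delta(z^{nM}c)$. This equals $\delta(c)$ at each of the $n$-th roots of unity. Hence $n(\delta^*-\delta(c))\le6n\|M\|\N^q$, while $\delta(w^Mc)\le\delta^*$. This gives (1).

The $k-1$ short vectors of \S\ref{sec:lattice}, together with $(1,\dots,1)$ and $(n_0,\dots,n_k)$, give one-parameter subgroups that generate $(E^*)^{k+1}$. So (2) follows from $k-1$ applications of (1).
\end{proof}

\section{Lower bounds for $\nu$ and $\rho$}\label{sec:nu}

The first two parts of the next proposition concern a generic twist, and the last two carry the bounds back to $f$.

\begin{prop}\label{prop:nu}
Let $f^*=f_{w^M}$ be a generic twist, and $\Sigma\supseteq S$ a finite set of places.
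\begin{enumerate}
\item We have $\nu(f^*)\ge(1-O(1/\lambda))V$.
\item If $f^*$ is irreducible with primitive Galois group, then $\sum_{v\text{ moving}}\rho_v(f^*)\ge V/k^2$.
\item We have $\nu_\Sigma(f)\ge\nu_\Sigma(f^*)-6\|M\|(V+2n\chi_\Sigma)$.
\item If $f$ is separable and $w$ is sufficiently close to $1$, then
\[
\rho_\Sigma(f)\ge\rho_\Sigma(f^*)-12\|M\|(V+2n\chi_\Sigma).
\]
\end{enumerate}
\end{prop}

Let $Y$ be a smooth projective surface with function field $K(x)$, on which $\pi:Y\to T$ and $(u_0:\dots:u_k):Y\to\PP^k$ are morphisms. Let $\mathcal L$ be the pullback of $\mathcal O(1)$. It has degree $n$ on the fibers of $\pi$. For general $c$, the divisor of the section $f_c$ is reduced and has no vertical component. So $\mathcal L^2=V$ by \eqref{eq:vol}.

\begin{lem}\label{lem:polar}
Let $P=f_c$ and $\psi\in K(x)$. For general $\theta\in\C$, let $\Xi\subset\overline K$ be the set of solutions of $xP'(x)/P(x)=\theta$.
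\begin{enumerate}
\item We have $|\Xi|=n(P)$, and $(xP'/P,\psi):Y\dashrightarrow\mathbb A^2$ has degree $\sum_{\xi\in\Xi}h(\psi(\xi))$.
\item At $v\notin S$ all $\xi\in\Xi$ are units, and exactly $\nu_v(P)$ of them satisfy $v(P(\xi))>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $xP'/P$ has degree $n(P)$ in $x$. Its general level curve on $Y$ has no vertical component, and the sum in (1) is the degree of $\psi$ on this curve.

For (2), let $P_0$ be the monic radical of $P$. Then $\Xi$ is the set of roots of the polynomial $P_0\cdot(xP'/P-\theta)$. It has integral coefficients, and its extreme coefficients are units since $\theta\ne0,n$. Let $\overline P$ be the reduction of $P$. The reductions of the $\xi$ with $v(P(\xi))=0$ are the solutions of $x\overline P'/\overline P=\theta$. With multiplicity, there are $n(P)-\nu_v(P)$ of these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nu}]
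(1) Apply Proposition \ref{prop:degree} to the sections $f_c$, $xf_c'$ and $\sum M_jc_ju_j$ of $\mathcal L$. The degree is invariant, because $x\mapsto\beta x$ is birational.

For general $c$ these sections have no common zero. Indeed, a point where no $u_j$ vanishes imposes three independent conditions on $c$, as $\|M\|\neq 0$. The other points lie on a curve. Such a point imposes at least two conditions if two of the $u_j$ are nonzero there, and it is not a zero of $f_c$ if only one is. Hence $\delta(c)=V$ for general $c$, and $\delta(w^M)\ge(1-O(1/\lambda))V$.

Now use Lemma \ref{lem:polar} with $P=f^*$ and $\psi=\sum M_jw^{M_j}u_j/f^*$. The numerator of $\psi$ is obtained by applying $D$ to the coefficients of $f^*$. So for $\xi\in\Xi$,
\[
\psi(\xi)=\frac{D(f^*(\xi))}{f^*(\xi)}-\theta\frac{D\xi}{\xi}.
\]
By \eqref{eq:D}, we have $v(\psi(\xi))\ge-1$ for all $v$, and $v(\psi(\xi))\ge0$ for $v\in S$. For $v\notin S$, a pole requires $v(f^*(\xi))>0$. Thus $\delta(w^M)\le\nu(f^*)$.

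\smallskip
(2) We first show that $f^*$ is irreducible over $\overline{K_0}(w)$. Its Galois group over this field is normal in the primitive group $\Gal(f^*,K_0(w))$, and so is transitive or trivial. Suppose it is trivial. Then the roots are units of $\overline{K_0}[w^{\pm1}]$, that is, monomials in $w$. Being conjugate over $K_0(w)$, they have the same degree $l$. This gives $M_j=M_k+l(n-n_j)$, contradicting $\|M\|\ne0$.

Let $\xi$ be a root of $f^*$, and put $y_j=w^{M_j}u_j(\xi)$, so that $\sum y_j=0$. By irreducibility, $y_0,\dots,y_{k-1}$ are linearly independent over $\overline{K_0}$, which is the field of constants of $D$ in $\overline{K_0(w)}$. So their Wronskian is nonzero. Setting $W_j=\det(D^iy_l/y_l)_{0\le i<k,\ l\ne j}$, we obtain
\[
(y_0:\dots:y_k)=(\pm W_0:\dots:\pm W_k).
\]
By \eqref{eq:D}, the $W_j$ are integral at fixed places, and have valuation at least $-\binom k2$ at moving places. They are also integral at a moving place with $\sigma_v\xi=\xi$, since the $y_l$ are then units of $\C[[t]]$. Summing over $\xi$ and using \eqref{eq:vol} gives $V\le\binom k2\sum_{v\text{ moving}}2\rho_v(f^*)$.

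\smallskip
(3) The forms
\[
\omega_j=d\log(a_j/a_0)-\frac{n_j}{n}\,d\log(a_k/a_0)
\]
have residue $\overline{v(a)}_j$ at $v$. So they are sections of $\Omega_T(\Sigma)$, not all zero. This bundle has degree $\chi_\Sigma\ge2g$ and is therefore generated by global sections. Choose a section $\omega$ whose zeros avoid $\Sigma$, the common zeros of the $\omega_j$, and the places with $\nu_v(f^*)>0$.

Apply Proposition \ref{prop:degree} to the sections $\omega f_c$, $\omega xf_c'$ and $\sum\omega_jc_ju_j$ of $\N=\mathcal L\otimes\pi^*\Omega_T(\Sigma)$. As $\N^2=V+2n\chi_\Sigma$, we get
\begin{equation}\label{eq:drop}
\delta(w^M)-\delta(1)\le6\|M\|(V+2n\chi_\Sigma).
\end{equation}
By Lemma \ref{lem:polar}, $\delta(c)=\sum_{\xi\in\Xi}h(\Psi(\xi)/\omega)$, where
\[
\Psi(\xi)=\frac{\sum\omega_jc_ju_j(\xi)}{f_c(\xi)}=d\log\frac{f_c(\xi)}{a_0}-\frac\theta n\,d\log\frac{a_k\xi^n}{a_0}.
\]
Measure the valuation of $\Psi(\xi)$ against a local generator of $\Omega_T(\Sigma)$. By the second expression, it is nonnegative for $v\in\Sigma$, and equals $-1$ if $v\notin\Sigma$ and $v(f_c(\xi))>0$. By the first, it is nonnegative in the remaining case. Counting the poles of $\Psi(\xi)/\omega$ gives
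\[
\delta(c)\le\nu_\Sigma(f_c)+n(f_c)\chi_\Sigma.
\]
Equality holds for $c=w^M$. Indeed, at a zero of $\omega$ the polynomial $\sum(\omega_j/dt)c_ju_j$ has nonzero reduction, so for general $\theta$ no $\Psi(\xi)$ vanishes there. Since $n(f^*)\ge n(f)$, the claim follows from \eqref{eq:drop}.

\smallskip
(4) By (3), it suffices to show that
\begin{equation}\label{eq:semi}
2\nu_\Sigma(f)-\rho_\Sigma(f)\le2\nu_\Sigma(f^*)-\rho_\Sigma(f^*).
\end{equation}
Around the places $v\notin\Sigma$ with $\nu_v(f)>0$, choose small disjoint closed discs avoiding $\Sigma$. Fix one such $v$, with disc $\Delta$. For $w$ close to $1$, the monodromy of $f^*$ along $\partial\Delta$ is that of $f$, so it has $n-\rho_v(f)$ cycles.

We claim that for $w$ close to $1$, the curve $f^*=0$ over $\Delta$ has at most $n-\nu_v(f)$ connected components. Otherwise, along a sequence $w\to1$, the monic multiple of $f^*$ is a product of more than $n-\nu_v(f)$ monic polynomials with uniformly bounded holomorphic coefficients and nowhere vanishing pairwise resultants. By Montel's theorem, a subsequence converges to a factorization of $f$. Its resultants are not identically zero, as $f$ is separable. So by Hurwitz's theorem they do not vanish at $v$. This contradicts the definition of $\nu_v(f)$.

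Let $\nu^*$ and $\rho^*$ be the contributions of $\Delta$ to $\nu_\Sigma(f^*)$ and $\rho_\Sigma(f^*)$. Let $b$ be the number of components of the normalization of the curve. The normalization has Euler characteristic $n-\rho^*$ and $n-\rho_v(f)$ boundary circles. The curve is recovered from it by $\nu^*-\rho^*$ identifications of pairs of points. Therefore
\[
n-\rho^*\le2b-(n-\rho_v(f)),\qquad b-(\nu^*-\rho^*)\le n-\nu_v(f).
\]
Eliminating $b$ gives $2\nu_v(f)-\rho_v(f)\le2\nu^*-\rho^*$. The places outside the discs contribute nonnegatively to the right side of \eqref{eq:semi}, which follows.
\end{proof}

\section{The condition $|S_M|\ge100kH$}

The error terms in Proposition \ref{prop:nu} are small when $\mu|S|$ is small compared to $H$. When it is not, we compare the Galois groups of $f$ and of a twist directly.

\begin{prop}\label{prop:dich}
At least one of the following holds.
\begin{enumerate}
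\item We have $\mu|S|\ll n^{-1/k^2}H$.
\item There is a generic twist $f^*=f_{w^M}$ with $\|M\|\le1/(100k)$, and a degree preserving bijection $F\mapsto F^*$ between the irreducible factors of $f$ and those of $f^*$, such that $\Gal(F,K)$ is $6$-transitive whenever $\Gal(F^*,K)$ is.
\end{enumerate}
\end{prop}

\begin{proof}
For $\|M\|\ne0$, let $S_M$ be the set of places with $\overline{v(a)}=\overline M$. Suppose first that $|S_M|<100kH$ for all such $M$, and set $R=\mu^{-1/k}\geq 1$. At most $(2R+1)^{k-1}$ vectors of $\Lambda$ have norm at most $R\mu$, and at most $H/(R\mu)$ places have $\|v(a)\|>R\mu$. Hence $\mu|S|\ll(\mu R^{k-1}+R^{-1})H=2\mu^{1/k}H$, which gives (1).

Now suppose $|S_M|\ge100kH$. Then $\|M\|\le H/|S_M|\le1/(100k)$. We may assume $a_0=1$ and $M_0=0$. Put $\beta_v=v(a_k)/n$ and $\beta=M_k/n$. Then $\sum_v\beta_v=0$. For $v\in S_M$, all $(\beta_v-\beta)n_j$ are integers, so $\beta_v-\beta\in\Z$.

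\smallskip
\noindent\textbf{Step I:} \emph{Twisting polynomials of small height.}
For $\Phi=\sum b_IX^I\in K_0[X_1,\dots,X_6]$, set
\[
\Phi^*=\sum b_Iw^{\lfloor\beta|I|+1/2\rfloor}X^I,
\]
where $|I|$ is the total degree. This operation is additive. It sends $f$ to $f_{w^M}$, since $|M_j-\beta n_j|<1/2$.

Extend $v$ to polynomials over $\overline K$ by the Gauss valuation $\tilde v(\Phi)=\min_I(v(b_I)-\beta_v|I|)$. Call $\Phi$ \emph{small} if $\tilde v(\Phi)\ge-11\|v(a)\|$ for all $v$. Let $b_I$ be a nonzero coefficient of a small polynomial over $K_0$. The numbers $v(b_I)-\beta_v|I|$ sum to zero, so their absolute values sum to at most $22H$. Considering only $v\in S_M$, we find that $\beta|I|$ is within $22H/|S_M|<1/4$ of an integer. Consequently
\begin{equation}\label{eq:mult}
(\Phi\Psi)^*=\Phi^*\Psi^*\qquad\text{for small }\Phi,\Psi.
\end{equation}

\smallskip
\noindent\textbf{Step II:} \emph{Factors.}
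Normalize the divisors of $f$ in $K[x]$ to have constant term $1$. They lie in $K_0[x]$, as $K_0$ is algebraically closed in $K$, and they satisfy $\tilde v\le0$. Hence every divisor $F$ satisfies $\tilde v(F)\ge\tilde v(f)\ge-\|v(a)\|$. By \eqref{eq:mult}, the factorization $f=\prod F$ into irreducibles gives $f^*=\prod F^*$. Each $F^*$ is irreducible by \eqref{eq:spec}.

\smallskip
\noindent\textbf{Step III:} \emph{Orbits on $6$-tuples.}
Let $F$ be an irreducible factor, of degree $m$. For an orbit $O$ of $\Gal(F,K)$ on $6$-tuples of roots, repetitions allowed, set
\[
\Phi_O=\sum_{(\xi_1,\dots,\xi_6)\in O}\ \prod_{l=1}^6\frac{X_lF(X_l)}{X_l-\xi_l}\in K_0[X_1,\dots,X_6].
\]
Since $\tilde v(X-\xi)\le\tilde v(X)$, each factor has $\tilde v\ge-\|v(a)\|$. So $\Phi_O$ is small.

Let $O'\ne O$ be another orbit. In the term of $\Phi_O\Phi_{O'}$ indexed by $(\xi_l)$ and $(\xi_l')$, take the first $l$ with $\xi_l\ne\xi_l'$. Write the product of the two factors in $X_l$ as
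\[
F(X_l)\cdot\frac{X_l^2F(X_l)}{(X_l-\xi_l)(X_l-\xi_l')}.
\]
This choice is Galois equivariant, and it gives $\Phi_O\Phi_{O'}=\sum_lF(X_l)\Psi_l$ with small $\Psi_l$ over $K_0$. By \eqref{eq:mult},
\[
\Phi_O^*\Phi_{O'}^*=\sum_lF^*(X_l)\Psi_l^*.
\]
So, as functions on $6$-tuples of roots of $F^*$, the $\Phi_O^*$ have disjoint Galois stable supports. The supports are nonempty, because $\Phi_O^*/(X_1\cdots X_6)$ is a nonzero polynomial of degree less than $m$ in each variable. Thus $\Gal(F,K)$ has at most as many orbits on $6$-tuples as $\Gal(F^*,K)$. This gives (2).
\end{proof}

\section{Proofs of Theorems \ref{thm:prim} and \ref{thm:gen}}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
By \eqref{eq:spec}, every generic twist of $f$ has primitive Galois group, so Proposition \ref{prop:nu}(2) applies to it.

Suppose that case (1) of Proposition \ref{prop:dich} holds, and take $M$ with $\|M\|=\mu$. Let $\Sigma$ consist of $S$ and the places where $\sigma_v$ moves at least $n/12$ roots of $f$. These places are all fixed. By \eqref{eq:nuV} we have $|\Sigma\setminus S|\le24V/n$, so $\chi_\Sigma\le(g+1)|S|+24V/n$. Together with \eqref{eq:HV}, this gives
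\[
\mu(V+2n\chi_\Sigma)\ll(g+1)n^{-1/k^2}V.
\]
For large $N_k$, parts (2) and (4) of Proposition \ref{prop:nu} now give $\rho_\Sigma(f)\ge V/(2k^2)>27kV/\sqrt n$. By Lemma \ref{lem:inertia} with $e=1$, the Galois group contains $A_n$.

Suppose that case (2) holds, and let $v$ be a moving place. Reduction at $v$ embeds $K_0$ in $\C$. The polynomial $\sum a_jW^{M_j}x^{n_j}$ is separable in $x$, and its leading coefficient is a monomial. So its reduction $P\in\C[x^{\pm1},W^{\pm1}]$ is coprime to $x\,\partial P/\partial x$. The Newton polygon of $P$ has area at most $2n\|M\|$. By Bernstein's theorem \cite{Be}, the number of common zeros of these two polynomials in $(\C^*)^2$ is at most twice this area.

Setting $W=w$, we see that the reduction of $f^*$ has at most $4n\|M\|$ multiple roots. Hence $\sigma_v$ moves at most $4kn\|M\|<n/12$ roots of $f^*$. By Proposition \ref{prop:nu}(2) and Lemma \ref{lem:inertia} applied to $f^*$, the group $\Gal(f^*,K)$ contains $A_n$. Therefore $\Gal(f,K)$ is $6$-transitive, and it contains $A_n$ as well.
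\end{proof}

For Theorem \ref{thm:gen} we must also exclude small blocks. The following lemma is proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:blocks}
Let $F$ be an irreducible factor of $f$ of degree $m\ge(1-O(\eps))n$. Let $\B$ be a system of blocks of size $e\ll\eps n$ on its roots, permuted $3$-transitively, with
\[
e\rho(\B)\ge(1-O(\eps))V(F,F)>0.
\]
If $\eps$ is sufficiently small in terms of $k$ and the implied constants, then $e=1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By taking $C_k$ large, we may assume that $\eps$ is as small as we wish in terms of $k$. In case (2) of Proposition \ref{prop:dich}, it suffices to prove the theorem for $f^*$, and we replace $f$ by $f^*$. In case (1), take $\|M\|=\mu$, so that $\mu(V+2n\chi)\ll\eps V$ as above. In either case, parts (1) and (3) of Proposition \ref{prop:nu} give
\[
\nu(f)\ge(1-\eps')V\qquad\text{with }0<\eps'\ll\eps.
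\]

\smallskip
\noindent\textbf{Step I:} \emph{A large factor.}
Let $f=f_1f_2$ with degrees $m_1,m_2>0$, and write $V_{ij}=V(f_i,f_j)$. By \eqref{eq:nuV}, $\nu(f)\le V-V_{12}$, so $V_{12}\le\eps'V$. The triangle inequality gives $V_{11}\le2(m_1/m_2)V_{12}$ and $V_{22}\le2(m_2/m_1)V_{12}$. Hence $V\le2V_{12}n^2/(m_1m_2)$, and so $\min(m_1,m_2)\le4\eps'n$.

If all irreducible factors had degree at most $4\eps'n$, some product of them would have degree in $(4\eps'n,8\eps'n]$, which is impossible. So $f$ has an irreducible factor $F$ of degree $m\ge(1-4\eps')n$. Put $V_F=V(F,F)\le V$. Taking $f_2=F$ above, \eqref{eq:nuV} gives $V_F\geq\nu(F)\ge(1-3\eps')V>0$, and then
\[
\rho(F)\ge2\nu(F)-V_F\ge(1-6\eps')V_F.
\]

\smallskip
\noindent\textbf{Step II:} \emph{Ramification on blocks.}
Choose a system $\B$ of $r\ge2$ blocks of size $e\ge1$ on the roots of $F$, on which the Galois group acts primitively. Let $V_0$ be the sum of $h(\xi/\eta)$ over the pairs of roots in a common block. Averaging the triangle inequality over the roots outside that block gives $V_0\le2(V_F-V_0)/(r-1)$, that is, $V_0\le2V_F/(r+1)$.

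Consider a cycle of $\sigma_v$ of length $ll'$ on the roots, lying over a cycle of length $l$ on $\B$. It contributes $l'(l-1)+(l'-1)$ to $\rho_v(F)$. The first terms add up to $e\rho_v(\B)$. The cycle contains $ll'(l'-1)$ pairs of distinct roots in a common block, each with $v(\xi/\eta-1)\ge1/(ll')$. So by \eqref{eq:liou}, the second terms, summed over all cycles and all $v\notin S$, are at most $V_0$. Therefore
\begin{equation}\label{eq:rhoB}
e\rho(\B)\ge\Bigl(1-6\eps'-\frac2{r+1}\Bigr)V_F>0.
\end{equation}

\smallskip
\noindent\textbf{Step III:} \emph{The Galois group.}
For $v\notin S$, apply Corollary \ref{cor:gcd} to the reductions of $f$ and $xf'$. It gives $\nu_v(f)\ll n/\lambda$, so $\sigma_v$ moves $O(\eps n)$ roots. By \eqref{eq:rhoB}, some such $\sigma_v$ moves a block. Hence $e\ll\eps n$ and $1/r\ll\eps$, and the factor in \eqref{eq:rhoB} is $1-O(\eps)$. By Lemma \ref{lem:inertia}, the action on $\B$ contains $A_r$. By Lemma \ref{lem:blocks}, $e=1$.
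\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:res}]
A curve in $\tilde U/G$ with function field $K$ gives a nonconstant point of $U(K)$. Since the exponents are coprime, the quotient map of tori that defines $U$ has a section. So this point is represented by a nonisotrivial polynomial \eqref{eq:f}, whose Galois group is conjugate to a subgroup of $G$. By Theorem \ref{thm:gen}, the genus of $K$ exceeds $g$.
\end{proof}

\begin{exam}\label{ex:sharp}
For integers $p\geq 1$ and $d>2(p+1)$, let
\[
f=x^{dp}-1+tx\bigl(x^{d(p+1)}-1\bigr)\in\C(t)[x].
\]
This polynomial is not isotrivial, since it has both constant and nonconstant roots. Here $\lambda=p+1$, and $f$ has $d=(n-1)/\lambda$ linear factors coming from $x^d-1$. Letting $d\to\infty$ shows that the term $1/\lambda$ in Theorem \ref{thm:gen} cannot be replaced by $o(1/\lambda)$.
\end{exam}

\appendix
\section{Proof of Lemma \ref{lem:blocks}}\label{sec:app}

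Suppose $e\ge2$. Take $F$ monic, let $r=|\B|\gg1/\eps$, and put $P_B=\prod_{\xi\in B}(x-\xi)$ for $B\in\B$.

\smallskip
\noindent\textbf{Step I:} \emph{The polynomials $P_B$ lie in a pencil.}
Suppose not. Then the coefficient matrix of some three of them has a nonzero $3\times3$ minor that includes the column of leading coefficients. By $3$-transitivity, the same minor is nonzero for every triple of distinct blocks $B_1,B_2,B_3$. For a root $\zeta$ of $F$, let $\Delta$ be the corresponding minor for the polynomials $\prod_{\xi\in B_i}(x-\xi/\zeta)$. By the product formula, the sum of $v(\Delta)$ over all $v$, all $\zeta$ and all ordered triples of distinct blocks is zero.

Let $v\notin S$. Then $v(\Delta)\ge0$. If two of the blocks lie in a cycle of $\sigma_v$ of length $l$, their polynomials $P_B$ have coefficients in $\C[[t^{1/l}]]$ and the same reduction, so $v(\Delta)\ge1/l$. There are $3l(l-1)(r-l)$ triples with exactly two blocks in this cycle, and $l\le k$. So the places outside $S$ contribute at least $3m(r-k)\rho(\B)$.

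Let $v\in S$, and put $\gamma_i=\sum_{\xi\in B_i}\max(0,v(\zeta/\xi))$. The entries of the $i$-th row have valuation at least $-\gamma_i$, and one column consists of ones. Thus
\[
-v(\Delta)\le\gamma_1+\gamma_2+\gamma_3-\min_i\gamma_i.
\]
The right side is nonnegative, so we may bound its sum by allowing all $r^3$ triples. Let $p=p_v(y)$ be the proportion of roots of $F$ with valuation at most $y$. The average of $\gamma_i$ over all triples and all $\zeta$ is $e\int p(1-p)\,dy$. Also
\[
\min_i\gamma_i\ge e^{-2}\sum_{(\xi_1,\xi_2,\xi_3)\in B_1\times B_2\times B_3}\ \min_i\max(0,v(\zeta/\xi_i)),
\]
and the average of this lower bound is $e\int p^3(1-p)\,dy$. We conclude that
\[
3(r-k)\rho(\B)\le r^3e\sum_v\int p(1-p)(3-p^2)\,dy.
\]
The same argument for the inverses of the roots gives this inequality with $(1-p)^2$ in place of $p^2$. Now $p^2+(1-p)^2\ge1/2$, and $\sum_v\int p(1-p)\,dy=V(F,F)/m^2$. Averaging the two inequalities gives
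\[
3(r-k)\,e\rho(\B)\le\tfrac{11}4\,r\,V(F,F).
\]
For small $\eps$, this contradicts the hypothesis.

\smallskip
\noindent\textbf{Step II:} \emph{A symmetry of the roots.}
By Step I, we can write $P_B=P-y_BQ$ with $y_B\in\overline K$, where $P$ and $P-Q$ are two of the $P_B$. The function $R=P/Q\in\overline K(x)$ has degree $e$, and $F/Q^r$ is a polynomial in $R$.

From now on, $\overline K$ is the field of constants. Let $C$ be the smooth projective model of a component of $R(x)=R(y)$ other than the diagonal. The functions $x$ and $y$ on $C$ have the same degree $d\le e$, and the genus $g_C$ is at most $d^2$. With $f_1=f/F$, we have on $C$
\begin{equation}\label{eq:unit}
\sum_ja_jx^{n_j}-\tau\sum_ja_jy^{n_j}=0,\qquad\text{where }\tau=\frac{f_1(x)Q(x)^r}{f_1(y)Q(y)^r}.
\end{equation}
The set $Z$ of zeros and poles of $x$, $y$ and $\tau$ has at most $2d(2+\deg f_1+e)$ elements. So $|Z|+2g_C\ll\eps nd$.

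By the Brownawell--Masser theorem \cite{BM}, if $N$ nonzero functions with zeros and poles in $Z$ have sum zero and no proper vanishing subsum, then the ratio of any two has degree at most $N^2(|Z|+2g_C)$. Partition \eqref{eq:unit} into minimal vanishing subsums. Each involves terms from both sums, as $x$ and $y$ are nonconstant. For small $\eps$, the exponents of $x$ within a subsum differ by at most $n/10$, and so do those of $y$.

In particular, the terms $a_kx^n$ and $a_0$ lie in different subsums, say $G_1(x)=\tau G_2(y)$ and $G_3(x)=\tau G_4(y)$. Then $\varphi_1(x)=\varphi_2(y)$, where $\varphi_1=G_1/G_3$ and $\varphi_2=G_2/G_4$. The function $\varphi_1$ has a zero of order at least $0.8n$ at $0$ and a pole of order at least $0.9n$ at $\infty$. Hence $\deg\varphi_2=\deg\varphi_1\ge0.9n$. On the other hand, $\varphi_2$ is a power of $y$ times a quotient of polynomials of degree at most $n/10$ with nonzero constant terms. So for a suitable choice of $y'\in\{y,1/y\}$, the function $\varphi_2$ has a zero at $y'=0$ and a pole at $y'=\infty$, both of order at least $0.7n$.

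All other zeros and poles of $\varphi_1$ and $\varphi_2$ have order at most $k$. On $C$ they have order at most $kd<0.7n$. It follows that $x$ and $y'$ have the same zeros and the same poles on $C$. At the zeros, the ratio $\mathrm{ord}(x)/\mathrm{ord}(y')$ is constant, and it equals $1$ because $x$ and $y'$ have the same degree. The same holds at the poles. Thus $y=bx^{\pm1}$ for some $b\in\overline K^*$, and $y\ne x$.

So $R(bx^{\pm1})=R(x)$, and $x\mapsto bx^{\pm1}$ permutes the roots of $F$. Therefore $f$ has at least $m$ roots in common either with $x^nf(b/x)$, or with $f(bx)$ where $b\ne1$. The latter is not a scalar multiple of $f$, since the exponents are coprime. In both cases Corollary \ref{cor:gcd} gives $m\ll n/\lambda$, a contradiction. \qed

\end{document}
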